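\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\ka{\kappa_\varepsilon}
\newcommand\la{\lambda}
\newcommand\bH{\mathbf H}

\begin{document}

\title[Critical points near a small hole]{A short proof of the Grossi--Luo theorem on critical points in domains with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\e$ be uniformly bounded positive solutions of $-\Delta u=f(u)$, with zero boundary values, in a smooth bounded domain of $\R^N$, $N\ge2$, from which a ball of radius $\e$ has been removed. Grossi and Luo determined the number and the position of the critical points of $u_\e$ for small $\e$. We obtain their exact counts and asymptotic formulas from a single Green identity, evaluated both outside the hole and at its center. We also show that their lower bound for a hole centered at a critical point with a multiple Hessian eigenvalue fails in general, and we prove a corrected bound.
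\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain and let $f\in C^1(\R)$. This note is about counting the critical points of solutions of
\begin{equation}\label{eq0}
\begin{cases}
-\Delta u=f(u)&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Topology gives a first constraint. If $u$ has finitely many critical points and none on $\partial\Om$, then by the Poincar\'e--Hopf theorem the indices of $\nabla u$ add up to $(-1)^N\chi(\Om)$. An exact count needs more information. Uniqueness of the critical point is known, for instance, for
\begin{itemize}
\item the torsion function of a convex planar domain (Makar-Limanov \cite{ML});
\item the first eigenfunction of a strictly convex domain (Brascamp and Lieb \cite{BL}; Acker, Payne and Philippin \cite{APP});
\item domains that are symmetric and convex in each coordinate direction (Gidas, Ni and Nirenberg \cite{GNN});
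\item semi-stable solutions, with $f\ge0$, in planar domains whose boundary has positive curvature (Cabr\'e and Chanillo \cite{CC}).
\end{itemize}

Removing a ball from $\Om$ lowers the sum of the indices by one. Grossi and Luo \cite{GL} described how this happens when the ball is small. Fix $P\in\Om$, put $\Om_\e=\Om\setminus\overline{B(P,\e)}$, and let $u_\e$ solve
\begin{equation}\label{eqe}
\begin{cases}
-\Delta u_\e=f(u_\e)&\text{in }\Om_\e,\\
u_\e>0&\text{in }\Om_\e,\\
u_\e=0&\text{on }\partial\Om_\e.
\end{cases}
\end{equation}
We extend $u_\e$ by zero in the hole. As in \cite{GL}, $\e$ runs through a sequence tending to $0$, and the standing assumptions are
\begin{equation}\label{hyp}
\sup_\e\|u_\e\|_{L^\infty}<\infty,\qquad u_\e\rightharpoonup u_0\ \text{ in }H^1_0(\Om),\qquad u_0\text{ solves \eqref{eq0}}.
\end{equation}
All dimensions are treated together by setting
\[
\ka=\begin{cases}(N-2)\,\e^{N-2}&\text{if }N\ge3,\\ 1/|\log\e|&\text{if }N=2.\end{cases}
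\]
The first two statements are Theorems 1.1 and 1.5 of \cite{GL}. (We refer throughout to the arXiv version of that paper.)

\begin{teo}\label{T1}
Assume \eqref{hyp} and $\nabla u_0(P)\ne0$. Let $\overline{B(P,d)}\subset\Om$ contain no critical point of $u_0$. Then, for small $\e$, the function $u_\e$ has exactly one critical point $x_\e$ in $B(P,d)\setminus B(P,\e)$. It is a nondegenerate saddle point of index $-1$, it satisfies $u_\e(x_\e)\to u_0(P)$, and
\begin{equation}\label{loc1}
x_\e=P-\left(\frac{u_0(P)\,\ka}{|\nabla u_0(P)|^N}\right)^{\frac1{N-1}}\big(\nabla u_0(P)+o(1)\big).
\end{equation}
\end{teo}

\begin{teo}\label{T2}
Assume \eqref{hyp} and $\nabla u_0(P)\neq0$. If the critical points of $u_0$ in $\Om$ are all nondegenerate, then for small $\e$
\[
\sharp\{\text{critical points of $u_\e$ in }\Om_\e\}=\sharp\{\text{critical points of $u_0$ in }\Om\}+1,
\]
and the extra point is the saddle of Theorem \ref{T1}.
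\end{teo}

\begin{rem}\label{idea}
Here is the idea of the proof. Green's identity writes $u_\e$ as a function that is $C^1$-close to $u_0$, minus the potential of a measure $\mu_\e$ on $\partial B(P,\e)$. Since $u_\e>0$, this measure is \emph{nonnegative}. We use three observations.
\begin{itemize}
\item The identity also holds inside the hole. At $P$, where the fundamental solution is constant on the support of $\mu_\e$, it gives the mass of $\mu_\e$ in one line.
\item Outside the hole, the radial components of the fields of all the charges in $\mu_\e$ have the same sign. This excludes critical points near $\partial B(P,\e)$ without any boundary estimate. Farther away, $\mu_\e$ acts as a point charge.
\item The vector field $\nabla u_\e$ solves a linear equation, so after rescaling its uniform convergence implies its $C^1$ convergence. No expansion of the second derivatives is needed.
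\end{itemize}
The proof in \cite{GL} instead approximates the Green function of $\Om_\e$ by that of the exterior of a ball, and estimates three correction terms up to their second derivatives, separately for $N=2$ and $N\ge3$. Neither of these Green functions appears below.
\end{rem}

We turn to the case $\nabla u_0(P)=0$. Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Om$. In this case \cite{GL} makes the further assumption that
\begin{equation}\label{H}
\int_{\Om_\e}\big(f(u_\e(y))-f(u_0(y))\big)\nabla_xG(x,y)\,dy=o\Big(|x-P|+\frac{\ka}{|x-P|^{N-1}}\Big)
\end{equation}
whenever $x\to P$ and $|x-P|/\e\to\infty$. Let $\bH$ be the Hessian matrix of $u_0$ at $P$. Let $m$ be the number of its negative eigenvalues counted with multiplicity, and $\ell$ the number of distinct ones.

\begin{teo}\label{T3}
Assume \eqref{hyp} and \eqref{H}. Let $P$ be a nondegenerate critical point of $u_0$, and the only critical point in $\overline{B(P,d)}\subset\Om$. Let $n_\e$ be the number of critical points of $u_\e$ in $B(P,d)\setminus B(P,\e)$. The following hold for small $\e$.

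\smallskip\noindent
\textup{(1)} If the negative eigenvalues $\la_1<\dots<\la_m$ of $\bH$ are simple, with unit eigenvectors $v_1,\dots,v_m$, then $n_\e=2m$. These critical points are nondegenerate and satisfy
\begin{equation}\label{loc2}
x_{i,\e}^\pm=P\pm\left(\frac{u_0(P)\,\ka}{|\la_i|}\right)^{\frac1N}\big(v_i+o(1)\big),\qquad u_\e(x_{i,\e}^\pm)\to u_0(P).
\end{equation}

\noindent
\textup{(2)} In all cases $n_\e\ge2\ell$. If $u_\e(P+x)=u_\e(P-x)$ for $|x|<d$, then $n_\e\ge2m$.

\smallskip\noindent
\textup{(3)} If the critical points of $u_0$ in $\Om$ are all nondegenerate, then
\[
\sharp\{\text{critical points of $u_\e$ in }\Om_\e\}=\sharp\{\text{critical points of $u_0$ in }\Om\}+n_\e-1.
\]
\end{teo}

Parts (1) and (3) give Theorem 1.8(1) of \cite{GL}. The nondegeneracy assumed in (3) is not written in that statement, but its proof uses it to count the critical points away from $P$.

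Part (2) is weaker than Theorem 1.8(2) of \cite{GL}, which amounts to $n_\e\ge2m$ with no symmetry assumption. That assertion is false, and the bound $2\ell$ can be attained.

\begin{teo}\label{T4}
Let $f\equiv2$. There are a smooth bounded convex domain $\Om\subset\R^2$ and a point $P\in\Om$ with the following properties. Conditions \eqref{hyp} and \eqref{H} hold, $P$ is the only critical point of $u_0$, and $\bH=-I$, so that $m=2$ and $\ell=1$. For small $\e$, the function $u_\e$ has exactly two critical points in $\Om_\e$.
\end{teo}

\begin{rem}
Theorem 1.8(2) of \cite{GL} would give at least four. The argument there takes $\nabla u_\e$ to be parallel to each eigendirection of $\bH$ along the corresponding axis, which is true only to leading order. For the Robin function, the need for higher order terms at a multiple eigenvalue was pointed out in \cite{GGLY}.
\end{rem}

\begin{rem}
The two rescalings used below, their limit vector fields, and the plan of counting the nondegenerate zeros of these fields come from \cite{GL}. What is different is the way the convergence is proved and the other critical points are excluded. Later work on small holes includes \cite{GGLY}, where the Robin function is estimated through the maximum principle, and \cite{AGL}, where eigenfunctions are estimated through capacitary potentials. Theorem \ref{T2} is applied to the Gel'fand problem in \cite{GG}.

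Our ingredients are classical. Layer potentials are a standard tool in perforated domains \cite{DLM}. Evaluation at the center is the textbook way to find the charge induced on a grounded sphere, and the sign argument is the one behind the Gauss--Lucas theorem. The boundary argument in Lemma \ref{far} follows \cite{GNN}, and the proof of Theorem \ref{T3}(2) is the usual reduction near a critical manifold \cite{AM}. No result of \cite{GL} is used.
\end{rem}

Section \ref{s2} contains two elementary facts about the kernels, and Section \ref{s3} the splitting of $u_\e$ with its consequences. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}, Theorem \ref{T3} in Section \ref{s5}, and Theorem \ref{T4} in Section \ref{s6}.

\section{Properties of the Green function}\label{s2}

From now on $P=0$, $B_r=B(0,r)$ and $a=u_0(0)>0$. The radius $d$ is fixed, with $\overline{B_d}\subset\Om$, and $c,C$ are positive constants independent of $\e$. With $\sigma$ the area of the unit sphere, write
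\[
\sigma\,G(x,y)=S(|x-y|)+R(x,y),\qquad
S(r)=\begin{cases}r^{2-N}/(N-2)&\text{if }N\ge3,\\ -\log r&\text{if }N=2.\end{cases}
\]
Then
\[
\ka=\frac1{S(\e)},\qquad \nabla_xS(|x-y|)=-K(x-y),\quad\text{where }K(x)=\frac{x}{|x|^N}.
\]
The regular part $R$ is symmetric and harmonic in each variable. It is bounded, together with its $x$-derivatives, for $x\in\overline{B_d}$ and $y\in\Om$. In particular
\begin{equation}\label{Gb}
|G(x,y)|+|\nabla_xG(x,y)|\le C|x-y|^{1-N}\qquad\text{for }x\in\overline{B_d},\ y\in\Om.
\end{equation}

\begin{lemma}\label{pot}
If $g_\e$ is bounded in $L^\infty(\Om)$ and tends to $0$ in $L^1(\Om)$, then $\int_\Om G(\cdot,y)g_\e(y)\,dy\to0$ in $C^1(\overline{B_d})$.
\end{lemma}

\begin{proof}
Split the integral at $|x-y|=\delta$. By \eqref{Gb}, the $C^1$ norm is at most $C\delta\|g_\e\|_{L^\infty}+C\delta^{1-N}\|g_\e\|_{L^1}$. Let $\e\to0$ and then $\delta\to0$.
\end{proof}

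\begin{lemma}\label{ker}
If $|y|<|x|$, then $\dfrac{x}{|x|}\cdot K(x-y)\ge(2|x|)^{1-N}$.
\end{lemma}

\begin{proof}
We have $2x\cdot(x-y)=|x|^2-|y|^2+|x-y|^2\ge|x-y|^2$. Hence $2x\cdot K(x-y)\ge|x-y|^{2-N}\ge(2|x|)^{2-N}$.
\end{proof}

\section{Splitting of $u_\e$ and estimates for its gradient}\label{s3}

Define a function on $\Om$ and a measure on $\partial B_\e$ by
\[
w_\e(x)=\int_{\Om_\e}G(x,y)f(u_\e(y))\,dy,\qquad d\mu_\e=\frac1\sigma\,\partial_ru_\e\,ds,
\]
where $\partial_r$ is the radial derivative taken from $\Om_\e$ and $ds$ is surface measure. Since $u_\e$ is positive in $\Om_\e$ and vanishes on $\partial B_\e$, we have $\mu_\e\ge0$. Let $M_\e$ be its total mass.

Apply Green's identity in $\Om_\e$ to $u_\e$ and $G(x,\cdot)$. Both vanish on $\partial\Om$, and $u_\e$ vanishes on $\partial B_\e$, so
\begin{equation}\label{split}
\boxed{\;u_\e(x)=w_\e(x)-\int_{\partial B_\e}\big(S(|x-y|)+R(x,y)\big)\,d\mu_\e(y)\;}
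\end{equation}
for $x\in\Om_\e$. The formula also holds for $x\in B_\e$, with left side $0$, because then $G(x,\cdot)$ is harmonic in $\Om_\e$.

By \eqref{hyp} and Rellich's theorem, Lemma \ref{pot} applies to $g_\e=f(u_\e)\mathbf 1_{\Om_\e}-f(u_0)$. Therefore
\begin{equation}\label{w}
w_\e\to u_0\quad\text{in }C^1(\overline{B_d}).
\end{equation}

\begin{prop}\label{main}
As $\e\to0$, the following hold.

\smallskip\noindent
\textup{(a)} $M_\e=(a+o(1))\,\ka$.

\smallskip\noindent
\textup{(b)} Every critical point $x$ of $u_\e$ in $B_d\setminus B_\e$ satisfies $|x|\ge c\,\ka^{1/(N-1)}$. In particular $|x|/\e\to\infty$.

\smallskip\noindent
\textup{(c)} Uniformly for $2\e\le|x|\le d$,
\begin{equation}\label{grad}
\nabla u_\e(x)=\nabla w_\e(x)+M_\e K(x)+O\big(\ka\,\e|x|^{-N}\big)+O(\ka).
\end{equation}

\noindent
\textup{(d)} If $x_\e\to0$ are critical points of $u_\e$ in $\Om_\e$, then $u_\e(x_\e)\to a$.
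\end{prop}

\begin{proof}
At $x=0$, formula \eqref{split} reads $w_\e(0)=M_\e\big(S(\e)+O(1)\big)$. Since $w_\e(0)\to a$ and $S(\e)\to\infty$, this is (a).

Differentiating \eqref{split} for $\e<|x|\le d$ gives
\begin{equation}\label{dsplit}
\nabla u_\e(x)=\nabla w_\e(x)+\int_{\partial B_\e}K(x-y)\,d\mu_\e(y)+O(\ka).
\end{equation}
Take the radial component and use $\mu_\e\ge0$, Lemma \ref{ker} and \eqref{w}. We get
\[
\partial_ru_\e(x)\ge M_\e(2|x|)^{1-N}-C,
\]
and by continuity this also holds for $|x|=\e$. Together with (a) it proves (b).

For $|y|=\e\le|x|/2$ we have $|K(x-y)-K(x)|\le C\e|x|^{-N}$, so \eqref{dsplit} gives (c).

Finally, let $x_\e$ be as in (d). By (a) and (b), $M_\e\le C|x_\e|^{N-1}$. Hence the integral in \eqref{split} at $x_\e$ is $O\big(|x_\e|^{N-1}S(|x_\e|/2)\big)=o(1)$, and (d) follows from \eqref{w}.
\end{proof}

The second derivatives are controlled by the equation itself.

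\begin{lemma}\label{up}
Let $\rho=\rho_\e\to0$ with $\rho/\e\to\infty$, and let $b_\e$ be constants. If $F_\e(y)=b_\e\nabla u_\e(\rho y)$ converges to $F$ locally uniformly in $\R^N\setminus\{0\}$, then it converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqe} gives $-\Delta F_\e=\rho^2f'(u_\e(\rho y))F_\e$ in the sense of distributions. The right side tends to $0$ locally uniformly. So $F$ is harmonic, and both $F_\e-F$ and $\Delta(F_\e-F)$ tend to $0$ locally uniformly. Now apply the interior estimate
\[
|\nabla v(y)|\le C\Big(r^{-1}\sup_{B(y,r)}|v|+r\sup_{B(y,r)}|\Delta v|\Big)
\]
to $v=F_\e-F$. This is \cite[Theorem 3.9]{GT}; by mollification it holds for $C^1$ functions with bounded Laplacian.
\end{proof}

\section{Proofs of the main theorems when $\nabla u_0(P)\ne0$}\label{s4}

We first recall why nondegenerate zeros persist.

\begin{lemma}\label{stab}
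Let $F_\e\to F$ in $C^1$ near a compact set $A\subset\R^n$, where $F_\e$ and $F$ take values in $\R^n$. Suppose that each zero of $F$ in $A$ is interior to $A$ and has $\det DF\ne0$. Then, for small $\e$, the fields $F_\e$ and $F$ have the same finite number of zeros in $A$. The zeros of $F_\e$ are nondegenerate, and exactly one of them converges to each zero of $F$.
\end{lemma}

\begin{proof}
The zeros of $F$ in $A$ are isolated, hence finite in number. Let $y_0$ be one of them. For every small $r$, and then for small $\e$, the map $y\mapsto y-DF(y_0)^{-1}F_\e(y)$ is a contraction of $\overline{B(y_0,r)}$ into itself. So $F_\e$ has exactly one zero in this ball, and $DF_\e$ is invertible there. On the rest of $A$, $|F|$ is bounded below, and so is $|F_\e|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Put $p=\nabla u_0(0)$, $\rho=\ka^{1/(N-1)}$ and $F_\e(y)=\nabla u_\e(\rho y)$.

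Let $x\in B_d\setminus B_\e$ be a critical point of $u_\e$. Proposition \ref{main}(b) gives $|x|\ge c\rho$. Then \eqref{grad} gives $|\nabla w_\e(x)|\le C\ka|x|^{1-N}$. By \eqref{w} and the choice of $d$, the left side is bounded below, so $|x|\le C\rho$. The critical points to be counted therefore correspond to the zeros of $F_\e$ in a fixed compact annulus $A\subset\R^N\setminus\{0\}$, which we may take as large as we wish.

By \eqref{w}, Proposition \ref{main}(a),(c) and Lemma \ref{up},
\[
F_\e(y)\to F(y)=p+a\frac{y}{|y|^N}\qquad\text{in }C^1_{\rm loc}(\R^N\setminus\{0\}).
\]
The only zero of $F$ is $y_0=-(a/|p|^N)^{1/(N-1)}\,p$. The matrix
\[
DF(y_0)=\frac a{|y_0|^N}\Big(I-N\frac{y_0\otimes y_0}{|y_0|^2}\Big)
\]
has one negative and $N-1$ positive eigenvalues. By Lemma \ref{stab}, $u_\e$ has exactly one critical point in $B_d\setminus B_\e$, namely $x_\e=\rho\,(y_0+o(1))$. This is \eqref{loc1}. Since $\rho\,D^2u_\e(x_\e)\to DF(y_0)$, the point $x_\e$ is a nondegenerate saddle of index $-1$. Proposition \ref{main}(d) gives $u_\e(x_\e)\to u_0(0)$.
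\end{proof}

For the global count we need to look away from the hole. Since $u_\e$ is uniformly bounded, the local $L^p$ and Schauder estimates up to $\partial\Om$ \cite[Chapters 6 and 9]{GT} bound it in $C^{2,1/2}(\overline\Om\setminus B_r)$. Hence
\begin{equation}\label{C2}
u_\e\to u_0\quad\text{in }C^2(\overline\Om\setminus B_r)\quad\text{for every }r\in(0,d].
\end{equation}

\begin{lemma}\label{far}
Suppose that the critical points of $u_0$ in $\Om\setminus B_d$ are nondegenerate and that none lies on $\partial B_d$. Then, for small $\e$, the functions $u_\e$ and $u_0$ have the same finite number of critical points in $\Om\setminus B_d$.
\end{lemma}

\begin{proof}
By \eqref{C2} and Lemma \ref{stab}, it is enough to show that the critical points of $u_\e$ and of $u_0$ in $\Om$ stay away from $\partial\Om$. Suppose that critical points $x_\e\in\Om_\e$ of $u_\e$ converge, along a subsequence, to $\bar x\in\partial\Om$. Then $\nabla u_0(\bar x)=0$.

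Write $x_\e=z_\e+t_\e\nu_\e$, with $z_\e\in\partial\Om$, $\nu_\e$ the inner normal at $z_\e$, and $0<t_\e\to0$. The function $\psi(t)=u_\e(z_\e+t\nu_\e)$ satisfies $\psi'(0)\ge0=\psi'(t_\e)$, so $\psi''\le0$ somewhere in $(0,t_\e)$. In the limit, $\partial_{\nu\nu}u_0(\bar x)\le0$.

Since $u_0=0$ on $\partial\Om$ and $\nabla u_0(\bar x)=0$, we have $\partial_{\nu\nu}u_0(\bar x)=\Delta u_0(\bar x)=-f(0)$. Thus $f(0)\ge0$, and so $-\Delta u_0+Cu_0\ge0$. Hopf's lemma now gives $\nabla u_0(\bar x)\ne0$, a contradiction. The same argument applies to a sequence of critical points of $u_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Choose $d$ as in Theorem \ref{T1}, and add the counts given by that theorem and by Lemma \ref{far}.
\end{proof}

\section{Proof of the main theorem when $\nabla u_0(P)=0$}\label{s5}

Only the scale and the limit field change. Put $\rho=\ka^{1/N}$ and
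\[
U_\e(y)=\rho^{-2}u_\e(\rho y),\qquad F_\e(y)=\nabla U_\e(y)=\rho^{-1}\nabla u_\e(\rho y).
\]

\begin{prop}\label{crit}
Under the assumptions of Theorem \ref{T3},
\[
F_\e(y)\to F(y)=\bH y+a\frac y{|y|^N}\qquad\text{in }C^1_{\rm loc}(\R^N\setminus\{0\}).
\]
Moreover, there is a compact annulus $A\subset\R^N\setminus\{0\}$ such that, for small $\e$, all critical points of $u_\e$ in $B_d\setminus B_\e$ lie in $\rho A$.
\end{prop}

\begin{proof}
The difference $\nabla w_\e(x)-\nabla u_0(x)$ is the integral in \eqref{H} minus $\int_{B_\e}f(u_0(y))\nabla_xG(x,y)\,dy$. The latter is $O(\e)$ by \eqref{Gb}. Also $\e+\ka=o(\rho)$, while $\rho\le|x|+\ka|x|^{1-N}$ for all $x\ne0$. Therefore \eqref{grad}, \eqref{H} and Taylor's formula give
\[
\nabla u_\e(x)=\bH x+a\ka K(x)+o\big(|x|+\ka|x|^{1-N}\big)
\]
whenever $x\to0$ and $|x|/\e\to\infty$. With $x=\rho y$ this reads
\begin{equation}\label{FF}
F_\e(y)=F(y)+o\big(|y|+|y|^{1-N}\big).
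\end{equation}
The first claim follows from Lemma \ref{up}.

Now take any sequence of critical points $x_\e=\rho y_\e$ in $B_d\setminus B_\e$. Then $x_\e\to0$ by \eqref{C2}, and $|x_\e|/\e\to\infty$ by Proposition \ref{main}(b). So \eqref{FF} applies and gives
\[
|\bH y_\e|=a|y_\e|^{1-N}+o\big(|y_\e|+|y_\e|^{1-N}\big).
\]
As $a>0$ and $\bH$ is invertible, no subsequence of $|y_\e|$ tends to $0$ or to $\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We have $F(y)=0$ exactly when $y$ is an eigenvector of $\bH$ with a negative eigenvalue $\la$ and $|y|=r_\la:=(a/|\la|)^{1/N}$. At such a point
\begin{equation}\label{DF}
DF(y)=\bH-\la I+N\la\,\frac{y\otimes y}{|y|^2}.
\end{equation}
This matrix acts as $N\la$ on $y$, and as $\la'-\la$ on the eigenspace of each eigenvalue $\la'\ne\la$ of $\bH$.

\smallskip\noindent
\emph{Proof of \textup{(1)}.} The zeros of $F$ are the $2m$ points $\pm r_{\la_i}v_i$, and they are nondegenerate by \eqref{DF}. Enlarge $A$ so that they are interior to it. The claim follows from Proposition \ref{crit}, Lemma \ref{stab} and Proposition \ref{main}(d).

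\smallskip\noindent
\emph{Proof of \textup{(2)}.} Fix a negative eigenvalue $\la$. Let $E$ be its eigenspace, $k=\dim E$, and $\Sigma$ the unit sphere of $E$. Near $r_\la\Sigma$ use the coordinates $y=t\theta+z$, with $t>0$, $\theta\in\Sigma$ and $z\in E^\perp$.

The gradient of $U_\e(t\theta+z)$ with respect to $(t,z)$ converges in $C^1_{\rm loc}$, uniformly in $\theta$, to the field
\[
(t,z)\mapsto(\la t,\bH z)+\frac{a\,(t,z)}{(t^2+|z|^2)^{N/2}},
\]
which does not depend on $\theta$. This field vanishes at $(r_\la,0)$, where its Jacobian is invertible by \eqref{DF}. Apply Lemma \ref{stab} along an arbitrary sequence $\theta_\e\in\Sigma$. It shows that, for small $\e$ and all $\theta$, the gradient has exactly one zero $(t_\e(\theta),z_\e(\theta))$ in a fixed small ball centered at $(r_\la,0)$. This zero is nondegenerate and tends to $(r_\la,0)$ uniformly in $\theta$. By the implicit function theorem it is a $C^1$ function of $\theta$. Set
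\[
\Phi_\e(\theta)=U_\e\big(t_\e(\theta)\theta+z_\e(\theta)\big),\qquad\theta\in\Sigma.
\]
By the chain rule, each critical point of $\Phi_\e$ gives a critical point of $U_\e$, and different values of $\theta$ give different points.

The function $\Phi_\e$ has at least two critical points: a maximum and a minimum, or the two points of $\Sigma$ when $k=1$. The spheres $r_\la\Sigma$ of different eigenvalues are disjoint, so $n_\e\ge2\ell$.

If $u_\e$ is even, then uniqueness gives $t_\e(-\theta)=t_\e(\theta)$ and $z_\e(-\theta)=-z_\e(\theta)$, so $\Phi_\e$ is even. By the Lusternik--Schnirelmann theorem \cite[Chapter 8]{Ra}, an even $C^1$ function on the unit sphere of $\R^k$ has at least $k$ pairs of critical points. Summing over $\la$ gives $n_\e\ge2m$.

\smallskip\noindent
\emph{Proof of \textup{(3)}.} This follows from Lemma \ref{far}, since $0$ is the only critical point of $u_0$ in $\overline{B_d}$.
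\end{proof}

\section{An example with a multiple eigenvalue}\label{s6}

We look for a torsion function that is radial up to third order at its maximum point $0$, in a domain where $\nabla_xR(0,0)\ne0$. This vector then decides which points of the circle of zeros of $F$ survive.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
\emph{Step 1: the domain.} Let $\zeta=x_1+ix_2$ and $h(x)=\operatorname{Re}(\zeta^4+\zeta^5)$. For small $\tau>0$ set
\[
u_0(x)=\tfrac12(1-|x|^2)+\tau h(x),\qquad\Om=\{x\in B_2:\ u_0(x)>0\}.
\]
The function $u_0$ has negative definite Hessian in $\overline{B_2}$ and is negative on $\partial B_2$. So $\Om$ is smooth and convex, and $u_0$ solves \eqref{eq0} with $f\equiv2$. Its only critical point in $\Om$ is $P=0$, where $a=\frac12$ and $\bH=-I$.

Let $u_\e$ solve \eqref{eqe}. The maximum principle gives
\[
0\le u_0-u_\e\le\frac{\log(2/|x|)}{2\log(2/\e)}\quad\text{in }\Om_\e.
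\]
Together with $\int|\nabla u_\e|^2=2\int u_\e$, this proves \eqref{hyp}. Condition \eqref{H} holds because $f$ is constant.

\smallskip\noindent
\emph{Step 2: $q:=\nabla_xR(0,0)$ is not zero.} On the unit circle, with polar angle $\varphi$,
\[
h^2=(\cos4\varphi+\cos5\varphi)^2=1+\cos\varphi+\tfrac12\cos8\varphi+\cos9\varphi+\tfrac12\cos10\varphi .
\]
Let $Q$ be the harmonic polynomial with these values on the circle. Then $\nabla Q(0)=(1,0)$. On $\partial\Om$ we have $|x|^2=1+2\tau h$, hence $h^2=Q+O(\tau)$ and
\[
R(x,0)=\log|x|=\tau h-\tau^2h^2+O(\tau^3)=\tau h-\tau^2Q+O(\tau^3).
\]
The function $R(\cdot,0)-\tau h+\tau^2Q$ is harmonic, so it is $O(\tau^3)$ in all of $\Om$. Since $B_{1/2}\subset\Om$, its gradient at $0$ is also $O(\tau^3)$. Thus $q=(-\tau^2,0)+O(\tau^3)$. We fix $\tau$ so small that $q\neq0$.

\smallskip\noindent
\emph{Step 3: the count.} By Lemma \ref{far} and Proposition \ref{crit}, it suffices to count the critical points of $U_\e$ in a fixed large annulus $A$. Here $\rho=|\log\e|^{-1/2}$.

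For $x\in\rho A$, replacing $y$ by $0$ in the integrand of \eqref{split} produces an error $O(\e\rho^{-3})$ in $C^2$. Likewise $w_\e-u_0=-2\int_{B_\e}G(\cdot,y)\,dy$ is $O(\e^2\rho^{-2})$ in $C^2$. Both errors are $O(\rho^4)$, so
\[
u_\e(x)=u_0(x)+M_\e\log|x|-M_\e R(x,0)+O(\rho^4)\qquad\text{in }C^2(\rho A).
\]
Put $a_\e=M_\e/\rho^2$, which tends to $a$. Since $h$ vanishes to fourth order at $0$,
\[
U_\e(y)=\mathrm{const}-\tfrac12|y|^2+a_\e\log|y|-\rho\,a_\e\,q\cdot y+O(\rho^2)\qquad\text{in }C^2(A).
\]
In polar coordinates $(r,\varphi)$, with the angle now measured from $q$, it follows that
\[
\big(\partial_rU_\e,\ \rho^{-1}\partial_\varphi U_\e\big)\to\Big(\frac ar-r,\ a|q|\,r\sin\varphi\Big)\qquad\text{in }C^1.
\]
The limit has exactly two zeros, given by $r=\sqrt a$ and $\varphi\in\{0,\pi\}$, and both are nondegenerate. By Lemma \ref{stab}, $u_\e$ has exactly two critical points for small $\e$.
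\end{proof}

\end{document}
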